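# Global validity of the $t^{1/4}$ growth law at the modulational instability of a domain wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a closed wall between two equivalent states of a parabolic system, at and just above the threshold where a flat wall becomes modulationally unstable. No variational structure is assumed. We prove, for the full field equations in the plane and for all time, that an open set of non-circular domains grows at threshold as $R\simeq(4|c_3|t)^{1/4}$ and becomes round. Above threshold the evolution ends in convergence to a stationary droplet. Stability is decided by the ratio $b=c_3/c_2$ of two coefficients of the wall velocity. The expanding circle is stable for $0<b<3/2$ and unstable for $b>3/2$, and for the droplet the limit is $b=2$. All hypotheses are verified analytically for the parametrically driven complex Ginzburg-Landau equation on an open set of parameters.

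---

A wall between two equivalent phases usually moves at a speed proportional to its curvature $\kappa$, which leads to the Allen-Cahn $t^{1/2}$ law [1]. Out of equilibrium the proportionality coefficient $\gamma$ can vanish at a value $p_c$ of a control parameter, beyond which flat walls are modulationally unstable. Gomila, Colet, Oppo and San Miguel [2,3] found by a multiple scale expansion that near $p_c$ the outward velocity is
$$V\simeq-\gamma\kappa-c_2\kappa_{ss}-c_3\kappa^3,\tag{1}$$
where $s$ is the arclength. For $c_3<0$ they predicted a $t^{1/4}$ growth law at $p_c$, and stable droplets of radius $R_0=(-c_3/\gamma)^{1/2}$ for $\gamma>0$. They supported this by simulations, and argued that $c_2<0$ suffices to round off a domain.

Promislow and Ramadan [4] later derived (1) formally for the parametric nonlinear Schrödinger equation and its generalizations, and proved spectral stability of the one-dimensional front. For the purely geometric flow (1) with $\gamma=0$, Miura and Wheeler [5] proved that circles are stable if $c_3/c_2<3/2$ and unstable if $c_3/c_2>3/2$. Rigorous reductions of field equations to fourth-order flows are available for gradient systems, such as the phase-field Willmore flow on finite time intervals [6] and bilayers in a bounded domain [7]. Expanding fronts have been controlled for all time in scalar equations with nonzero front speed [8]. None of these results gives the $t^{1/4}$ law for the field. That law concerns infinite times, during which the wall becomes infinitely long and the relaxation rate of its shape vanishes as $R^{-4}$.

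In this letter we prove the growth law, and its crossover to a stationary droplet, for a general class of systems. The initial wall may differ from a circle by a distance proportional to its radius. We use an approximate solution of the usual sharp interface type [9], and we let its wall follow the true field through a feedback term, as is done for one-dimensional fronts in [10]. The main new step is an energy inequality for wall and field together that is uniform in the radius.

Our example is the parametrically driven complex Ginzburg-Landau equation (PCGLE) [11],
$$\partial_tA=(1+i\alpha)\nabla^2A+(\mu+i\nu)A-(1+i\beta)|A|^2A+pA^*.\tag{2}$$
We shall prove that the growth law and the convergence to a droplet hold when
$$\beta=\alpha>0,\qquad 0<\mu+\alpha\nu\le\tfrac32(\nu-\alpha\mu),\qquad p_c^2=\frac{(\mu+\alpha\nu)^2/9+(\nu-\alpha\mu)^2}{1+\alpha^2}.\tag{3}$$
They also hold for all nearby parameters, with a shifted $p_c$.

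We consider a real vector field on $\mathbb R^2$ obeying
$$\partial_t\Psi=D\nabla^2\Psi+W(\Psi,p),\qquad D+D^T>0,\tag{4}$$
where $W$ is smooth and a linear involution $\mathcal Z$ commutes with $D$ and $W$. At $p=p_c$ we make three assumptions.

**(H1)** There are homogeneous states $\Psi_+$ and $\Psi_-=\mathcal Z\Psi_+$ such that $W'(\Psi_\pm)-k^2D$ has its spectrum in $\operatorname{Re}\lambda<0$ for all real $k$. They are joined by a stationary Ising front, $\Psi_0(-z)=\mathcal Z\Psi_0(z)$.

**(H2)** Let $M=D\partial_z^2+W'(\Psi_0)$. For all real $\xi$ the spectrum of $M-\xi^2D$ on $L^2(\mathbb R)$ lies in $\operatorname{Re}\lambda<0$, except for an algebraically simple eigenvalue $0$ at $\xi=0$.

The kernel of $M$ is spanned by $e_0=\Psi_0'$. It has the opposite parity to $\Psi_0$, so the Ising front persists for $p$ near $p_c$. Let $a_0$ be the null mode of $M^\dagger$ with $\langle a_0,e_0\rangle=1$, where $\langle f,g\rangle=\int f\cdot g\,dz$, and let $\gamma(p)=\langle a_0,De_0\rangle$.

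**(H3)** $\gamma(p_c)=0<\gamma'(p_c)$, and the coefficients $c_2,c_3$ defined below are negative.

We write $\sigma=-c_2$ and $b=c_3/c_2$, and we take $p\ge p_c$ close to $p_c$.

A convex wall is described by its support function $h(\theta,t)$, where $\theta$ is the angle of the outward normal $\hat r$. Near the wall we set $x=(h+z)\hat r+h_\theta\hat r^\perp$, so that $z$ is the signed distance. Then $1/\kappa=h+h_{\theta\theta}$ and $\partial_s=\kappa\partial_\theta$, and the normal velocity is $h_t$. With $J=1+\kappa z$,
$$\nabla^2=\partial_z^2+\frac\kappa J\partial_z+(J^{-1}\partial_s)^2,\qquad \partial_t|_x=\partial_t-h_t\partial_z-J^{-1}(h_t)_s\partial_\theta .\tag{5}$$
If the wall moves with velocity $G$, a function $U(z,\kappa,\kappa_{ss})$ changes at fixed $x$ at the rate
$$\delta_GU=-GU_z+\dot U+zJ^{-1}G_sU_s.\tag{6}$$
Here the dot acts on the curvature through $\dot\kappa=-G_{ss}-\kappa^2G$ and $(f_s)^{\boldsymbol\cdot}=(\dot f)_s-\kappa Gf_s$.

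We begin with circles. Fix an integer $N\ge10$, and seek $\Phi=\Psi_0+\sum_{1}^N\kappa^j\varphi_j(z)$ and $V_c=\sum_1^NV_j\kappa^j$ with
$$D(\Phi_{zz}+\kappa J^{-1}\Phi_z)+W(\Phi)+V_c(\Phi_z+\kappa^2\Phi_\kappa)=O(\kappa^{N+1}).\tag{7}$$
At order $j$, the quantity $M\varphi_j+V_je_0$ must equal a known, exponentially decaying function. The solvability condition fixes $V_j$, and $\varphi_j$ then decays exponentially. Equation (7) is invariant under $(z,\kappa,\Phi,V_c)\to(-z,-\kappa,\mathcal Z\Phi,-V_c)$. We choose the free multiples of $e_0$ smoothly in $p$ and so as to respect this symmetry, and then $V_j=0$ for even $j$.

One finds $V_1=-\gamma$. We define $c_3=-V_3$ and $c_2=\langle a_0,D\varphi_1\rangle$. At $p_c$ these are the coefficients of [2], and they do not depend on the free multiples. We enlarge $N$ if necessary so that $(N-3)b>12$.

For a general wall, let $\zeta$ be a decaying solution of $M\zeta+D\varphi_1+\sigma e_0=0$. Let $\chi$ be a smooth even cutoff with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. We put
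$$U[h]=\Psi_\pm+\chi(\kappa z^2)\,(\Phi+\kappa_{ss}\zeta-\Psi_\pm)\quad(\pm z>0),\qquad V[h]=V_c(\kappa)+\sigma\kappa_{ss},$$
with $U=\Psi_\pm$ far from the wall.

Let $2\pi R$ be the perimeter and write $1/\kappa=R(1+q)$. The shape function $q$ contains only Fourier modes $|m|\ge2$. We use the notation
$$|f|_k^2=\sum_m(1+m^2)^k\Big(1+\frac{m^2}{R^2}\Big)^6|\hat f_m|^2,\qquad X=|q|_1,\qquad Y=|q|_3,$$
$$g=\gamma R^2/\sigma,\qquad d\tau=\sigma R^{-4}dt .$$
Thus $g=b$ at $R=R_0$. For a fixed smooth shape, $X$ tends to the $H^1$ norm of $q$ as $R\to\infty$.

**Theorem.** *Assume (H1)–(H3). Suppose $b<2$, and let $I\subset[0,\infty)$ be a compact interval containing $b$ with $\min I>4b-6$. There are $\delta_0,C>0$ with the following property. Let $\delta\le\delta_0$, and let a smooth initial wall and an initial field satisfy*
$$R(0)\ge\delta^{-2},\quad g(0)\in I,\quad X(0)\le\delta,\quad\|\Psi(0)-U[h(0)]\|_{H^2}\le\delta R(0)^{-3/2}.$$
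*Then the solution of (4) is global, and there are convex walls $h(t)$ such that for all times*
$$X+R^{3/2}\|\Psi-U[h]\|_{H^1}\le C\delta,\tag{8}$$
$$(\ln R)_\tau=b-g+e,\qquad\int_\tau^{\tau+1}|e|\,d\tau'\le C\delta^2.\tag{9}$$

*(a) If $p=p_c$, which is allowed exactly when $b<3/2$, then*
$$R(t)=(4|c_3|t)^{1/4}(1+o(1)),$$
*and the domain divided by $R$ tends to the unit disc. Given $\eta<(3-2b)/b$, one can choose $\delta_0$ so that the left side of (8) is $O(t^{-\eta})$.*

*(b) If $p>p_c$, then $\Psi(t)$ converges exponentially in $H^1$ to a translate of a radial stationary solution $\Psi_*$ of radius $R_*=R_0(1+O(R_0^{-2}))$.*

*Both limits on $b$ are sharp:*

*(c) If $b>3/2$ and $p=p_c$, there is $\varepsilon_1>0$ such that, for all large $R(0)$, the solution starting from $U[R(0)+\cos2\theta]$ comes within $R^{-3/2}$ in $H^1$ of a state $U[h]$ whose wall is at distance at least $\varepsilon_1R$ from every circle. If $b>2$ and $p>p_c$, then $\Psi_*$ exists and is orbitally unstable.*

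The proof uses three small constants, chosen in this order: a wavenumber $\xi_0$, a number $\varepsilon$, and $\delta$. Constants $C$ depend on none of them, and constants $C_*$ may depend on $\xi_0$. The norm $\|\cdot\|$ is that of $L^2$, with measure $R\,d\theta$ in the angular variable. Put $w=\Psi-U[h]$. We first work on a time interval where, for a fixed $K$,
$$X,\ \ R^{3/2}\|w\|_{H^1},\ \ \sup|w|,\ \ R^{-1/2}\ \le\varepsilon,\qquad0\le g\le K.\tag{10}$$
Then $p-p_c=O(R^{-2})$. The inequality $\sup|f|^2\le C\|f\|_{L^2(d\theta)}\|f_\theta\|_{L^2(d\theta)}$ for functions of mean zero gives
$$|q|\le CX,\qquad|(R^{-1}\partial_\theta)^jq|\le CR^{-1/2}X\quad(1\le j\le6).\tag{11}$$

We first estimate the residual $\mathcal R=D\nabla^2U+W(U)-\delta_VU$. Write $\mathcal R=\mathcal R_c+\mathcal R_d$, where $\mathcal R_c$ is obtained by setting all derivatives of $\kappa$ to zero. By (7), $\mathcal R_c=O(R^{-N-1}e^{-|z|/C})$. The cutoff contributes only terms smaller than every power of $1/R$.

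Give $\partial_s^j\kappa$ the weight $j+1$ and $\gamma$ the weight $2$. By (5) and (6), the terms of $\mathcal R_d$ of weight at most $3$ add up to $\kappa_{ss}(M\zeta+D\varphi_1+\sigma e_0)=0$. Every other term is bounded by $Ce^{-|z|/C}$ times a monomial of some weight $n\ge4$, containing $l$ derivatives in all, with $1\le l\le\min(6,n-1)$.

By the Gagliardo-Nirenberg-Moser inequality [12], the $L^2(d\theta)$ norm of such a monomial is at most
$$CR^{-n}\|\partial_\theta^lq\|_{L^2(d\theta)}\le CR^{-n+\max(l-3,0)}Y\le CR^{-4}Y.$$
Together with (11), this gives
$$\|\mathcal R\|\le CR^{-7/2}Y+CR^{-N-1/2},\qquad\sup|\mathcal R|\le CR^{-3/2}.\tag{12}$$

Next we specify how the wall follows the field. Let $\Theta_0=\chi(z/(2\sqrt R))$. Let $\Theta_\pm$ equal $1-\chi(z/\sqrt R)$ on the side $\pm z>0$ and vanish on the other side. At each point at least one of these three functions equals $1$. Put $w_\pm=\Theta_\pm w$ and $w_0=\Theta_0w$. We regard $w_0$ as a function of $(z,\theta)$, with Fourier coefficients $\hat w_m(z)$, and we write $\xi=m/R$.

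In the following definitions all one-dimensional objects are taken at $p_c$. For small $\xi$, the operator $M-\xi^2D$ has a simple real eigenvalue $\lambda(\xi)\le0$ near zero. Let $a(\xi)$ be its adjoint eigenfunction, normalized by
$$\langle a(\xi),E(\xi)\rangle=1,\qquad E(\xi)=e_0-\xi^2\varphi_1+\xi^4\zeta .$$
We define $h(t)$ by
$$h_t=V[h]+F,\qquad\hat F_m=-\chi(\xi/\xi_0)\,y_m,\qquad y_m=\langle a(\xi),\hat w_m\rangle .\tag{13}$$
This is a quasilinear fourth-order parabolic equation with a forcing of finite rank. It has a smooth solution, which can be continued as long as (10) holds. Since $F$ contains only wavenumbers $|\xi|\le2\xi_0$, each $(R^{-1}\partial_\theta)^jF$ is bounded by $C\|w\|$, both in $L^2$ and uniformly.

The deviation $w$ satisfies
$$w_t=D\nabla^2w+W(U+w)-W(U)+\mathcal R-\delta_FU .\tag{14}$$
Multiplying by the cutoffs gives
$$\partial_t\hat w_m=(M-\xi^2D)\hat w_m+\hat F_mE(\xi)+\hat f_m,\qquad\partial_tw_\pm=(D\nabla^2+W'(\Psi_\pm))w_\pm+f_\pm,\tag{15}$$
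with
$$\|f\|+\|f_\pm\|\le C\|\mathcal R\|+C\varepsilon\|w\|_{H^2}.\tag{16}$$
To obtain (16), we list the errors other than $\mathcal R$.

- On the support of $\Theta_0$, the Laplacian is $\partial_z^2+R^{-2}\partial_\theta^2$ up to $O(\varepsilon)$ coefficients, by (5) and (11).
- The matrix $W'(U)$ is within $C\varepsilon$ of $W'(\Psi_0)$ on that support, and of $W'(\Psi_\pm)$ on the supports of $\Theta_\pm$.
- The derivatives of the cutoffs and the coordinate velocities $h_t,h_{t\theta}$ are $O(\varepsilon)$.
- The nonlinear remainder is at most $C\varepsilon|w|$.
- By (6), $-\delta_FU=Fe_0+F_{ss}\varphi_1+F_{ssss}\zeta$ up to terms $O(\varepsilon e^{-|z|/C})(R^{-1}\partial_\theta)^jF$ with $j\le4$. This produces the term $\hat F_mE(\xi)$.

We draw two estimates from (15). The first controls all of $w$, with constants that depend on $\xi_0$. The operator acting on $\hat w_m$ is
$$A_\xi=M-\xi^2D-\chi(\xi/\xi_0)E(\xi)\langle a(\xi),\cdot\rangle .$$
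For $|\xi|\le2\xi_0$ it coincides with $M-\xi^2D$ on the invariant subspace $a(\xi)^\perp$, and it acts on the quotient as the number $\lambda(\xi)-\chi(\xi/\xi_0)<0$. By (H2), every $A_\xi$ therefore has its spectrum in the open left half plane. These operators are sectorial, depend continuously on $\xi$, and are uniformly dissipative for large $\xi$. Hence $\|e^{tA_\xi}\|\le C_*e^{-t/C_*}$ for all $\xi$.

It follows that $G_\xi=\int_0^\infty e^{tA_\xi^\dagger}e^{tA_\xi}dt$ is bounded and satisfies
$$A_\xi^\dagger G_\xi+G_\xi A_\xi=-1,\qquad\|\partial_\xi G_\xi\|\le C_*(1+|\xi|).$$
Because $D+D^T>0$,
$$\frac d{dt}\|w_0\|_{H^1}^2+C^{-1}\|w_0\|^2_{H^2}\le C\|w_0\|^2+C\|f\|^2.$$
Adding a large multiple of $R\sum_m\langle G_\xi\hat w_m,\overline{\hat w_m}\rangle$ to the energy removes the term $C\|w_0\|^2$. The time dependence of $R$ costs only $C_*\varepsilon\|w_0\|_{H^2}^2$.

The same construction applies to $w_\pm$, by (H1) and the Fourier transform in the plane. Summing the three functionals and using (16), we obtain $\mathcal E_2$, equivalent to $\|w\|_{H^1}^2$, with
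$$\frac{d\mathcal E_2}{dt}+\|w\|_{H^2}^2\le C_*\|\mathcal R\|^2.$$

The second estimate controls the feedback, with a constant independent of $\xi_0$. By (15),
$$\frac{dy_m}{dt}=(\lambda-\chi)y_m+\langle a,\hat f_m\rangle+O(\varepsilon)\|\hat w_m\|_{L^2(dz)}.$$
Since $\lambda\le0$, the functional $\mathcal E_1=2\pi R\sum_m\chi(\xi/\xi_0)|y_m|^2$ satisfies
$$\frac{d\mathcal E_1}{dt}+\|F\|^2\le C\|f\|^2+C_*\varepsilon\|w\|^2.$$
We set $\mathcal E=\mathcal E_1+\mathcal E_2/C_*$ and take $\varepsilon$ small. Then $\mathcal E$ is equivalent to $\|w\|_{H^1}^2$, and
$$\frac{d\mathcal E}{dt}+\|F\|^2+C_*^{-1}\|w\|_{H^2}^2\le C\|\mathcal R\|^2 .\tag{17}$$

We now turn to the shape of the wall. Expanding in $q$ gives
$$R^3V/\sigma=b-g+(g-3b)q-q_{\theta\theta}+\mathcal N+R^{-2}B(q).$$
Here $B$ is smooth, uniformly in $R$, and comes from the terms $V_j\kappa^j$ with $j\ge5$. The term $\mathcal N$ is a sum of expressions $O(q^2)$, $O(q)q_{\theta\theta}$ and $O(1)q_\theta^2$. Moser's inequality gives $|\mathcal N|_1\le CXY$. After an integration by parts, the modes $|m|\le1$ of $\mathcal N$ are $O(X^2)$.

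We insert this in $(1/\kappa)_t=(1+\partial_\theta^2)(V+F)$. The mean of this equation gives
$$(\ln R)_\tau=b-g+e,\qquad|e|\le C\big(X^2+R^{-2}+R^{5/2}\|F\|\big).\tag{18}$$
The modes $|m|\ge2$ give
$$\partial_\tau\hat q_m=(\omega_m-e)\hat q_m+(1-m^2)\big(\hat{\mathcal N}_m+R^{-2}\hat B_m+R^3\hat F_m/\sigma\big),\tag{19}$$
where
$$\omega_m=(m^2-1)(3b-g-m^2)-b+g.$$
In particular $\omega_2=8b-12-2g$, and
$$\omega_m=\tfrac12(m^2-2)\,\omega_2-(m^2-4)(m^2-3+b).\tag{20}$$
So all modes decay exactly when $g>4b-6$, and the elliptical mode is then the slowest.

Let $X_m^2$ be the $m$-th term of the sum defining $X^2$. The restriction $|m|\le2\xi_0R$ on $F$ gives $R^3|F|_1\le C\xi_0R^{7/2}\|F\|$. The time dependence of the weights contributes at most $CR^{-2}|(\ln R)_\tau|Y^2\le C\varepsilon Y^2$. Hence, for any set $\mathcal S$ of modes,
$$\Big|\frac d{d\tau}\sum_{\mathcal S}X_m^2-2\sum_{\mathcal S}\omega_mX_m^2\Big|\le C\varepsilon Y^2+C\xi_0R^{7/2}\|F\|\,Y .\tag{21}$$

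We combine wall and field in the single functional
$$\mathcal L=X^2+\xi_0R^3\mathcal E/\sigma .$$
By (12) and (17), the $\tau$ derivative of its second term is at most
$$-\xi_0\sigma^{-2}R^7\big(\|F\|^2+C_*^{-1}\|w\|^2_{H^2}\big)+C\xi_0Y^2+CR^{6-2N}.$$
Here the derivative of the factor $R^3$, which is at most $C_*R^4\|w\|_{H^1}^2$, has been absorbed. Young's inequality bounds the last term of (21) by a small fraction of $\xi_0\sigma^{-2}R^7\|F\|^2$ plus $C\xi_0Y^2$. With $\mathcal D=C_*^{-1}R^7(\|F\|^2+\|w\|_{H^2}^2)$ we arrive at
$$\mathcal L_\tau+\mathcal D\le2\sum_m\omega_mX_m^2+C(\xi_0+\varepsilon)Y^2+CR^{6-2N}.\tag{22}$$
It is essential that $C$ depends on neither $R$ nor $\xi_0$.

We can now prove (8) and (9). Fix $0<\omega<12-8b+2\min I$. By (20), $\sum(\omega_m+\omega)X_m^2\le-Y^2/C$ while $g$ stays in a small neighbourhood of $I$. For small $\xi_0$ and $\varepsilon$, (22) becomes
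$$\mathcal L_\tau+2\omega\mathcal L+\tfrac12\mathcal D\le CR^{6-2N}.\tag{23}$$
Suppose also that $R\ge\frac12(b/\max I)^{1/2}R(0)$. Then (23) gives $\mathcal L\le C_*\delta^2$ and $\int_\tau^{\tau+1}\mathcal D\le C_*\delta^2$. Together with (18), these are (8) and (9).

The drift $b-g$ in (9) points towards $R_0$, where $R_0=\infty$ if $\gamma=0$. Its strength is at least $C^{-1}\min(1,|\ln(R/R_0)|)$. Therefore $R$ stays between $R(0)$ and $R_0$, up to a factor $1+O(C_*\delta^2)$. This strictly improves our assumptions on $g$ and $R$.

Finally, (14) has the form $w_t=D\nabla^2w+O(|w|)+O(R^{-3/2})$. The semigroup $e^{tD\nabla^2}$ is bounded on $L^\infty$ and maps $L^2$ to $L^\infty$ with norm $Ct^{-1/2}$. Duhamel's formula over a unit time gives $\sup|w|\le CR^{-3/2}$. Every assumption in (10) is thus improved, so (8) and (9) hold for all time.

At $p=p_c$ we have $g\equiv0$. By (9) and the choice $(N-3)b>12$, the source in (23) decays faster than $e^{-2\omega\tau}$. Hence $\mathcal L$ and $\int_\tau^{\tau+1}\mathcal D$ are $O(e^{-2\omega\tau})$, and $e$ is integrable. It follows that $R=R_\infty e^{b\tau}(1+o(1))$ for some $R_\infty>0$, and
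$$t=\sigma^{-1}\int R^4d\tau=\frac{R^4}{4\sigma b}(1+o(1)).$$
As $\sigma b=|c_3|$, this is the growth law. Since $\omega$ can be any number below $12-8b$, we also get the stated rate $\eta=\omega/4b$.

To see the limiting shape, write $h=R+x_0\cdot\hat r+O(RX)$, where the centre $x_0$ is given by the modes $m=\pm1$. It satisfies
$$|\partial_\tau x_0|\le CR\,(X^2+R^{5/2}\|F\|),\tag{24}$$
so $x_0=o(R)$. This proves (a).

For $p>p_c$ we first construct the droplet. Freeze a circle of radius $R$ close to $R_0$, and consider on radial functions the operator
$$\mathcal Aw=D\nabla^2w+W'(U)w-\delta_{F[w]}U.$$
The derivation of (17) applies to $w_t=\mathcal Aw+\mathcal R$ with an arbitrary source $\mathcal R$. It shows that $e^{t\mathcal A}$ decays exponentially and that $\|\mathcal A^{-1}\|_{L^2\to H^2}\le C_*$.

By the contraction principle, the right side of (14) vanishes at a radial function $w_R$, continuous in $R$, with $\|w_R\|_{H^2}\le C_*R^{-N-1/2}$. This means that
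$$D\nabla^2(U+w_R)+W(U+w_R)=(V_c+F[w_R])\,\partial_RU .$$
The factor $V_c+F[w_R]$ equals $\sigma R^{-3}(b-g+O(R^{-2}))$, so it vanishes at some $R_*=R_0(1+O(R_0^{-2}))$. We denote the values there by $w_*$ and $F_*$. The droplet is $\Psi_*=U+w_*$.

By (9), the quantity $r=R/R_*-1$ becomes $O(C_*\delta^2)$ in finite time. From then on we use the decomposition
$$\Psi=U[h]+w_*(x-x_0)+\tilde w,\qquad h_t=V+F_*+F[\tilde w].$$
The function $\tilde w$ obeys (14), with $U+w_*$ in the arguments of $W$ and with $\mathcal R$ replaced by
$$\mathcal R_d+\big[\mathcal R_c-\delta_{F_*}U+D\nabla^2w_*+W(U+w_*)-W(U)\big]+\frac{dx_0}{dt}\cdot\nabla w_* .$$
The bracket vanishes when $r=q=0$. Each of its terms has norm $O(C_*R^{-N-1/2})$, as do their derivatives with respect to a displacement of the wall. The displacement is at most $CR(|r|+X)$, so the bracket has norm at most $C_*R^{1-N}(|r|+X)$. By (24), the last term has norm at most $C_*R^{-N}(X+\|\tilde w\|)$.

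Thus (22) and (23) hold with the source $CR^{6-2N}$ replaced by $R^{-1}r^2$. Since $V_c(1/R_*)+F_*=0$, the mean of the wall equation now gives
$$(r^2)_\tau\le-2br^2+C(X^4+R^5\|F\|^2).$$
So $\mathcal L+r^2$ decays exponentially, and $x_0$ converges by (24). This proves (b).

For (c), take $g=0$ with $b>3/2$, or $g=b>2$. In both cases $\omega_2>0$. Let $\mathcal S$ be the finite set of modes with $\omega_m>0$, and fix $0<\omega<\min_{\mathcal S}\omega_m$. Put
$$\mathcal Q=2\sum_{\mathcal S}X_m^2-\mathcal L.$$
We apply (21) separately to $\mathcal S$ and to its complement, and we use
$$\sum_{\mathcal S}(\omega_m-\omega)X_m^2+\sum_{\mathcal S^c}(\omega-\omega_m)X_m^2\ge Y^2/C.$$
The derivation of (22) then gives $\mathcal Q_\tau\ge2\omega\mathcal Q-CR^{6-2N}$.

At $p_c$, as long as $\mathcal L$ is below a small fixed constant, (18) and (22) keep $R\ge R(0)/2$, and (10) holds. For the datum in (c) we have $\mathcal Q(0)\ge R(0)^{-2}/C$, which dominates the source. So $\mathcal Q$ grows exponentially until $\mathcal L$ reaches that constant. At that time $\mathcal Q>0$, so some mode in $\mathcal S$ has an amplitude bounded below independently of $R(0)$. This is the first claim of (c).

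For the droplet we use the second decomposition and replace $\mathcal L$ by $\mathcal L+r^2$. The source term is then absent, so an arbitrarily small elliptical deformation grows to a fixed size. The theorem is proved.

We now verify the hypotheses for the PCGLE under (3). Write $(\mu+i\nu)/(1+i\alpha)=\mu'+i\nu'$, so that (3) says $0<\mu'\le\frac32\nu'$. Define $\ell>\mu'$ and $\vartheta$ by
$$pe^{-2i\vartheta}=(1+i\alpha)(\ell-\mu'-i\nu').$$
Set $A=\sqrt\ell\,e^{i\vartheta}(u+iv)$, and measure length in units of $\sqrt{2/\ell}$ and time in units of $2/(\ell(1+\alpha^2))$. Then (2) becomes
$$\begin{aligned}u_t+\alpha v_t&=\nabla^2u+2(1-u^2-v^2)u-\Lambda v,\\ v_t-\alpha u_t&=\nabla^2v+(1-\varpi-2u^2-2v^2)v,\end{aligned}\tag{25}$$
with $\Lambda=4\nu'/\ell>0$ and $\varpi=3-4\mu'/\ell$. The parameter $\varpi$ has positive derivative in $p$ and vanishes at the value $p_c$ in (3).

Write $T=\tanh z$ and $S=\operatorname{sech}z$. The front is $(T,0)$, and its linearization involves
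$$P=-\partial_z^2+4-6S^2,\qquad Q=-\partial_z^2+1-2S^2 .$$
Their spectra are $\{0,3\}\cup[4,\infty)$ and $\{0\}\cup[1,\infty)$. Their kernels are spanned by $S^2$ and $S$ respectively, and the eigenfunction of $P$ at $3$ is odd. As in the Schrödinger case [4], the instability is caused by the ground state of $Q+\varpi$ crossing zero, and stability follows from a quadratic form identity.

At $\varpi=0$ the eigenvalue problem is
$$\lambda(u+\alpha v)=-(P+\xi^2)u-\Lambda v,\qquad\lambda(v-\alpha u)=-(Q+\xi^2)v.$$
Let $\mathsf p,\mathsf q\ge0$ be the quadratic forms of $P+\xi^2$ at $u$ and of $Q+\xi^2$ at $v$. For $\lambda\neq0$, we pair the equations with $\bar u$ and $\bar v$ and eliminate $\int v\bar u$. This gives
$$\lambda\|u\|^2+\mathsf p+(\lambda+\Lambda/\alpha)\big(\|v\|^2+\mathsf q/\bar\lambda\big)=0 .$$
The imaginary part is $\operatorname{Im}\lambda$ times
$$\|u\|^2+\|v\|^2+\mathsf q\,(2\operatorname{Re}\lambda+\Lambda/\alpha)/|\lambda|^2.$$
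So $\operatorname{Re}\lambda\ge0$ forces $\lambda$ to be real and positive, and then the identity is impossible. The same computation with $4+k^2$ and $1+k^2$ in place of $P$ and $Q$ gives (H1) and locates the essential spectrum.

For $\lambda=0$ the system is triangular, and it is invertible if $\xi\ne0$. If $\xi=0$, the inequality $\int S^3\ne0$ excludes both a second eigenfunction and a generalized eigenfunction. This proves (H2).

To compute the coefficients, expand $(u,v)=(T,0)+\kappa(u_1,v_1)+\kappa^2(u_2,v_2)+\cdots$ at $\varpi=0$. The first order gives
$$v_1=dS,\qquad Pu_1=S^2-k_0S,\qquad k_0=\frac8{3\pi},\qquad d=\frac{k_0}\Lambda=\frac{8\mu'}{9\pi\nu'},$$
and we choose $u_1\perp S^2$. With $j=4TSu_1$, the second order gives
$$Qv_2=d(S'-j),\qquad Pu_2=-\Lambda v_2+u_1'-zS^2-6Tu_1^2-2d^2TS^2 .$$
We project the second equation of (25) on $S$, counting $\varpi$ as of order $\kappa^2$. At third order,
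$$\frac{\alpha\pi}2V=2d(\kappa_{ss}-\varpi\kappa)+\kappa^3\!\int S\big(v_2'-zv_1'-4Tu_1v_2-4Tu_2v_1-2u_1^2v_1-2v_1^3\big)dz .$$
Hence $\sigma=4d/(\alpha\pi)>0$ and $\gamma=\sigma\varpi+O(\varpi^2)$.

The identity $Q(zS)=-2S'$ gives $v_2=-d(zS/2+\psi)$, where $\psi$ is the odd solution of $Q\psi=j$. The identity $P(zS^2)=4TS^2$ eliminates $u_2$. We find $b=b_0-d^2$, where the constant $b_0$ is given by
$$2b_0=\frac12+\int z^2S^4-\frac{k_0}2\int z^2S^3+\int(j-k_0zS^2)\psi+\int(zS^2)'u_1+\int(6zT-2)S^2u_1^2 .$$
Since $\int z^2S^4=(\pi^2-6)/9$ and $\int z^2S^3=\pi^3/8-\pi$, the first three terms add up to a number between $0.618$ and $0.619$.

The remaining terms are small. We have $\|S^2-k_0S\|^2=2k_0^2-\frac43$, and $P\ge4$ on even functions orthogonal to $S^2$. Therefore $\|u_1\|<0.083$. From $|TS|\le\frac12$ and $Q\ge1$ on odd functions, we get $\|\psi\|\le\|j\|<0.166$. Also $\|(zS^2)'\|=2\|zS^2T\|<1.312$ and $-2\le(6zT-2)S^2\le3$. Consequently
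$$0\le\int j\psi<0.028,\qquad k_0\Big|\int zS^2\psi\Big|<0.093,\qquad\Big|\int(zS^2)'u_1\Big|<0.109,$$
and the last integral in $2b_0$ lies between $-0.014$ and $0.021$. Therefore
$$b=b_0-\Big(\frac{8(\mu+\alpha\nu)}{9\pi(\nu-\alpha\mu)}\Big)^2,\qquad0.2<b_0<0.44 .\tag{26}$$
Under (3) we have $d^2\le16/(9\pi^2)<0.2$. So $0<b<0.44$, and parts (a) and (b) of the theorem apply. An instance is $\alpha=\beta=1$, $\mu=0$, $\nu=2$, for which $p_c=2\sqrt5/3$.

The hypotheses persist for nearby parameters, including $\beta\ne\alpha$. The zero of $\gamma$ persists because it is simple. Near $\xi=0$, (H2) is protected by the expansion $\lambda(\xi)=-\sigma\xi^4+O(\xi^6)$, which follows from $(M-\xi^2D)E=-\sigma\xi^4e_0+O(\xi^6)$ at $\gamma=0$. For other $\xi$ it follows by continuity of the spectrum.

The unstable cases also occur. Adding a term $\Xi v^3$ to the second equation of (25) leaves (H1), (H2), $\gamma$ and $\sigma$ unchanged, and it adds $\frac23\Xi d^2$ to $b$. So $b$ can take any value.

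In summary, the $t^{1/4}$ law and its arrest at a stationary droplet hold for the field equations themselves, for all time and without radial symmetry. The sign conditions $c_2,c_3<0$ are not enough for stability. The threshold $b=3/2$ of the geometric flow [5] is also the threshold for the field, and the droplet remains stable up to $b=2$. The proof covers a single nearly circular domain with a prepared wall profile, in systems with $D+D^T>0$. It does not address purely diffractive coupling, coarsening from random data, or the borderline values of $b$. For the parameters $\alpha=2$, $\beta=0$ simulated in [2], the hypotheses have not been verified here.
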